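\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}

\title{Optimal Compression with Boundedly Many Registers\\ in Proper Pseudovarieties of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babai and Szemer\'edi (1984) showed that every element of a finite group $G$ can be computed from any generating set with $O(\log^2|G|)$ multiplications and inversions. Their programs use $O(\log|G|)$ registers. Stober, Thumm, and Wei\ss{} (2026) asked whether logarithmic length and a bounded number of registers can be achieved together. For solvable groups they obtained length $O(\log^3|G|)$ with boundedly many registers.

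We show that $O(\log|G|)$ multiplications and inversions on $O(1)$ registers suffice in every pseudovariety of groups other than that of all finite groups. The length bound is optimal. For solvable groups, the proof rests on a new bound for the word length of iterated commutators. For the general case we also use the classification of finite simple groups and property~(T) of $\Aut(F_n)$.

If the groups have bounded exponent, inversions are not needed. Consequently, every pseudovariety of semigroups that affords efficient compression, and whose groups have bounded exponent, admits straight-line programs of bounded width and logarithmic length.
\end{abstract}

\section{Introduction}

A natural certificate for membership of an element $t$ in the group or semigroup generated by a set $\Sigma$ is a \emph{straight-line program}: a list of instructions that builds $t$ from the generators. Its \emph{length} is the number of instructions and its \emph{width} is the number of registers. These two parameters are the time and the memory needed to check the certificate.

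The Reachability Lemma of Babai and Szemer\'edi \cite{BS} provides programs of length $O(\log^2|G|)$ and width $O(\log|G|)$ in every finite group $G$, whatever the generating set. It is the starting point of the theory of black-box groups. Fleischer \cite{Fle} used straight-line programs to study membership in semigroups given by their multiplication tables, and showed that bounded width leads to circuits of small depth. Width also matters in computational group theory, where programs with little memory have been designed for particular generating sets \cite{NPPR}.

Stober, Thumm, and Wei\ss{} \cite{STW} determined the pseudovarieties of semigroups that afford \emph{efficient compression}, meaning that their members of size at most $N$ have programs of length polylogarithmic in $N$. The strongest of their closing questions on compression is whether these pseudovarieties have programs of logarithmic length and bounded width. They reduced this question to groups. For solvable groups they achieved length $O(\log N)$ with unbounded width, and length $O(\log^3N)$ with width four. They suggested that length $O(\log^2N)$ might be within reach for bounded width, and expected length $O(\log N)$ to need a different method.

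\paragraph{Our Contribution.}
We work with \emph{group straight-line programs}, the model of \cite{BS} and \cite[Section~8]{STW}. An instruction loads a generator, multiplies two registers, or inverts a register. A pseudovariety of groups is \emph{proper} if it omits some finite group.

\begin{theorem}\label{thm:main}
Let $\pv H$ be a proper pseudovariety of groups. There are constants $w$ and $c$ such that, for every nontrivial $G\in\pv H$ and every generating set $\Sigma$ of $G$, each element of $G$ is computed by a group straight-line program over $\Sigma$ of width at most $w$ and length at most $c\log|G|$.
\end{theorem}

The theorem applies to solvable groups and, more generally, to groups whose composition factors are cyclic, of bounded order, or of Lie type of bounded rank. The length is optimal up to a constant factor for every nontrivial $\pv H$, since the sum of a basis of $(\mathbb Z/p)^n$ requires $n$ loads. We deduce Theorem~\ref{thm:main} from a local statement, in which the length depends on neither $|G|$ nor $|\Sigma|$.

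\begin{theorem}\label{thm:local}
Let $G=\gen\Sigma$ be a finite group, and let $Y\neq1$ be the normal closure of an element $y$. Suppose that $Y$ is solvable, or that $G$ belongs to a fixed proper pseudovariety. Then each element of $Y$ is obtained from $y$, on boundedly many registers, by $O(\log|Y|)$ multiplications, inversions, and conjugations by elements of $\Sigma^{\pm1}$.
\end{theorem}

An \emph{ordinary} straight-line program has no inversions. In Section~\ref{sec:semigroups} we remove inversions at a small price and obtain the following.

\begin{corollary}\label{cor:semigroups}
Let $\pv V$ be a pseudovariety of semigroups that affords efficient compression and does not contain all finite groups. Let $e(N)\geq2$ bound the orders of elements in the groups of size at most $N$ in $\pv V$. For every $\varepsilon>0$, the pseudovariety $\pv V$ admits ordinary straight-line programs of bounded width and length
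\[
O\bigl(\log N\cdot(\log e(N))^{\varepsilon}\bigr).
\]
In particular, the length is $O(\log N)$ if the groups in $\pv V$ have bounded exponent.
\end{corollary}

This answers the question of \cite{STW} in the case of bounded exponent, which includes every pseudovariety generated by a single finite semigroup. It also improves on the bound $O(\log^2N)$ suggested there for solvable groups.

Our results stop short of a full answer in two respects. We do not treat the pseudovariety of all finite groups. Moreover, for unbounded exponent, we reach exactly logarithmic length only if inversions are allowed or $\Sigma$ is closed under inverses.

\paragraph{Outline of the Proof.}
It suffices to find a nontrivial normal subgroup $Z$ whose elements can be computed in $O(\log|Z|)$ steps. We can then factor out $Z$ and repeat on the same registers. The difficulty is that $Z$ may be small and lie deep inside $G$, so that merely reaching it is too expensive.

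\begin{itemize}
\item For solvable groups (Section~\ref{sec:solvable}), we descend by steps $y\mapsto[y,y^h]$, as in \cite[Section~8.2]{STW}. Our main estimate concerns such a descent in a group acting faithfully on an Abelian group $B$. If every conjugating word is as short as possible, then their \emph{total} length is $O(\log|B|)$. We then give a stopping rule that makes $B$ a section of the normal subgroup $Z$ at which the descent ends. The size of $Z$ thus pays for the whole descent.

\item For direct products of nonabelian simple groups (Section~\ref{sec:semisimple}), we encode sets of components as group elements. This turns the problem into one about spanning a vector space, which a reversible traversal solves in linear time.

\item To combine these cases (Section~\ref{sec:general}), we need cheap elements below a layer that has already been treated. We take them to be random defects of a set-theoretic section, and use homomorphism testing to show that their normal closures are large.
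\end{itemize}

\section{Preliminaries}

\subsection{Groups}

Apart from free groups and their automorphism groups, all groups are finite unless stated otherwise. Logarithms have base two, and we abbreviate $\sz X=\log|X|$. We write $x^h=h^{-1}xh$ and $[x,h]=x^{-1}x^h$, and denote the derived series of $X$ by $X\geq X'\geq X''\geq\dots$, with terms $X^{(k)}$ and last term $X^{(\infty)}$.

Throughout, $G=\gen\Sigma$ is the ambient group, words are over $\Sigma^{\pm1}$, and $\ncl y$ is the normal closure of $y$ in $G$. A \emph{$G$-section} is a quotient $X/M$ of normal subgroups of $G$. Its centralizer is normal, so $y$ acts trivially on it if and only if $\ncl y$ does.

We use two consequences of the three subgroups lemma \cite{Rob}. For normal subgroups $X,Y,M$,
\begin{equation}\label{eq:three}
[X,Y,Y]\leq M\quad\Longrightarrow\quad[X,Y']\leq M.
\end{equation}
By induction, if $B_0\geq B_1\geq\dots$ are normal subgroups or submodules with $[B_i,Y]\leq B_{i+1}$ for all $i$, then
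\begin{equation}\label{eq:stable}
[B_i,Y^{(k)}]\leq B_{i+2^k}.
\end{equation}

A group is \emph{semisimple} if it is a possibly empty direct product of nonabelian simple groups, its \emph{components}. The \emph{blocks} of a semisimple normal subgroup $S$ of $G$ are the minimal normal subgroups of $G$ inside $S$. Every normal subgroup of $G$ inside $S$ is a product of blocks.

A \emph{pseudovariety} of groups is a class closed under subgroups, quotients, and finite direct products. For $r\geq5$, let $\Gamma_r$ be the class of groups with no section isomorphic to $\Alt(r)$. It is a pseudovariety and is closed under extensions. Since every group embeds in an alternating group, every proper pseudovariety lies in some $\Gamma_r$.

\subsection{Results from the Literature}

The solvable case needs only the first of the following facts.

\begin{enumerate}
\item[(F1)] A solvable group acting faithfully and completely reducibly on a finite vector space $V$ has order at most $|V|^{9/4}$ \cite{Pal,Wol}.
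\item[(F2)] A solvable group $X\neq1$ has derived length $O(1+\log\sz X)$ \cite{Gla}.
\item[(F3)] For $n\geq5$, the group $\Aut(F_n)$ has property (T) \cite{KNO,KKN}.
\item[(F4)] A completely reducible linear group of dimension $n$ is generated by at most $3n/2$ elements \cite{KR}.
\item[(F5)] By the classification, every simple group is generated by two elements, and at most two simple groups have any given order. Every element of a quasisimple group is a product of two commutators \cite{LOST}. The same therefore holds in every perfect central extension of a semisimple group, as this is a central product of quasisimple groups.
\end{enumerate}

In the remaining facts, $r$ is fixed. The implied constants and the constant $\eta>0$ depend on $r$.

\begin{enumerate}
\item[(F6)] A primitive permutation group of degree $n$ in $\Gamma_r$ has order $n^{O(1)}$ \cite{BCP}. Hence, a proper subgroup of a nonabelian simple group $T\in\Gamma_r$ has index at least $|T|^\eta$. Also, if $V$ is a chief factor of $G\in\Gamma_r$, then $\sz{G/C_G(V)}=O(\sz V)$, because $V\rtimes G/C_G(V)$ is primitive on $V$.
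\item[(F7)] For fixed $d$, a $d$-generated group in $\Gamma_r$ has at most $n^{O(1)}$ maximal subgroups of index $n$. This is the main theorem of \cite{BPS}, applied to the free pro-$\Gamma_r$ group of rank $d$. Consequently, $k$ random elements fail to generate with probability at most $\sum_{n\geq\mu}n^{O(1)-k}$, where $\mu$ is the least index of a proper subgroup.
\item[(F8)] All but finitely many nonabelian simple groups $T\in\Gamma_r$ are of Lie type of bounded rank, say in characteristic $p$. With finitely many exceptions, the proportion of elements of order divisible by $p$ is at most $|T|^{-\eta}$ \cite{GL}, and $|\chi(x)|\leq|T|^{-\eta}\chi(1)$ for all $x\neq1$ and all nontrivial irreducible characters $\chi$ \cite{Glu}.
\item[(F9)] Every nonabelian simple $T\in\Gamma_r$ has a faithful absolutely irreducible representation of bounded dimension over some field. It is a product of boundedly many conjugates of an elementary Abelian subgroup; for groups of Lie type, apply \cite{GPSS} to the center of a long root subgroup. Finally, there is an $n$, depending only on $r$, such that $\mathcal C^n=T$ for every nontrivial conjugacy class $\mathcal C$ of $T$ \cite{LS}.
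\end{enumerate}

\section{Straight-Line Programs on Normal Closures}\label{sec:programs}

Let $x$ be an element of $G$ or a tuple of boundedly many elements. A \emph{program on input $x$} starts with $x$ in its registers. It may multiply, invert, and conjugate by elements of $\Sigma^{\pm1}$, but it may not load generators. All its values therefore lie in the normal closure of $x$.

An element has \emph{cost at most $\ell$ from $x$} if such a program of length at most $\ell$ and of bounded width computes it. Each statement about cost includes the assertion that there is a width bound independent of $G$, $\Sigma$, and the elements involved. Subroutines will be nested only to bounded depth, and loops will reuse their registers.

A $G$-section $X/M$ is \emph{covered from $x$ at cost $\ell$} if every coset of $M$ in $X$ contains an element of cost at most $\ell$ from $x$. This can be checked in $G/M$, since a program for a quotient can be run in $G$.

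\begin{lemma}\label{lem:series}
Let $M_0\leq\dots\leq M_n$ be normal subgroups of $G$. Suppose that a program of length $\ell_0$ on input $y$ produces $y_1,\dots,y_n$ in succession, and that $M_i/M_{i-1}$ is covered from $y_i$ at cost $\ell_i$, all within a common width bound. Then $M_n/M_0$ is covered from $y$ at cost $O(n+\ell_0+\dots+\ell_n)$.
\end{lemma}

\begin{proof}
Let $t\in M_n$. Choose $t_n\equiv t\pmod{M_{n-1}}$ of cost at most $\ell_n$ from $y_n$, and continue with $tt_n^{-1}\in M_{n-1}$. This gives $t\equiv t_1\cdots t_n\pmod{M_0}$. Run the first program. When $y_i$ appears, compute $t_i$ on a second set of registers and multiply it into an accumulator.
\end{proof}

The case $y_1=\dots=y_n=y$ gives the following.

\begin{observation}\label{obs:peel}
Suppose that each quotient of $G$ in which $y\neq1$ has a normal subgroup $Z\neq1$ that is covered from $y$ at cost $O(\sz Z)$. Then $\ncl y$ is covered from $y$ at cost $O(\sz{\ncl y})$.
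\end{observation}

The next lemma is the usual way of generating an invariant subgroup (compare \cite[Lemma~3.1]{EMST}), followed by a depth-first traversal.

\begin{lemma}\label{lem:tour}
Let a group $\gen\Lambda$ act by automorphisms on a group containing $v$, and let $A$ be the least invariant subgroup containing $v$. Let $\lambda\leq\sz A$ be the maximal length of a chain of subgroups of $A$. There is a sequence $v=v_0,\dots,v_n$ generating $A$, with $n\leq2\lambda$, in which each term is the image of its predecessor under an element of $\Lambda^{\pm1}$.
\end{lemma}

\begin{proof}
Grow a tree with root $v$. While its vertices do not generate $A$, some element of $\Lambda$ maps some vertex outside the subgroup they generate. Attach this image as a child of that vertex. The final tree has at most $\lambda$ edges, and a depth-first traversal uses each edge twice.
\end{proof}

We call this sequence a \emph{tour}. Our next tool is the observation of Lubotzky and Pak \cite{LP} that property (T) makes product replacement graphs expanders. A \emph{Nielsen move} on a tuple swaps two entries, inverts an entry, or multiplies an entry by another entry or its inverse.

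\begin{lemma}\label{lem:nielsen}
Fix $n\geq5$. Let $K$ be a group, $\Omega\subseteq K^n$ an orbit under Nielsen moves, and $\emptyset\neq A\subseteq\Omega$. At least three quarters of $\Omega$ can be reached from $A$ in $O(1+\log(|\Omega|/|A|))$ moves.

Consequently, for fixed $d$, every element of $K=\gen{x_1,\dots,x_d}$ has cost $O(1+\sz K)$ from $(x_1,\dots,x_d)$, using only multiplications and inversions.
\end{lemma}

\begin{proof}
The moves generate a transitive action of $\Aut(F_n)$ on $\Omega$. Apply (F3) to the function $1_A-|A|/|\Omega|$. It yields a move $s$ with $|sA\setminus A|\geq\kappa|A|(1-|A|/|\Omega|)$, where $\kappa>0$ depends only on $n$. The first assertion follows by iteration. It implies that $\Omega$ has diameter $O(1+\sz K)$. For the second assertion, note that $(x_1,\dots,x_d,1,1,\dots,1)$ and $(x_1,\dots,x_d,t,1,\dots,1)$ lie in the same orbit for all $t\in K$.
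\end{proof}

The last tool produces elements below a section that is already covered. It uses random subproducts \cite{BCFLS} and the homomorphism test of Blum, Luby, and Rubinfeld \cite{BLR} in its nonabelian form \cite{BCLR}: if a map $f$ between groups satisfies $f(s)f(s')=f(ss')$ for at least $19/20$ of all pairs, then it agrees with a homomorphism on at least $9/10$ of its domain.

\begin{lemma}\label{lem:relator}
Let $Y=\ncl y$, let $R\leq Y$ be normal in $G$, and suppose that $Y/R$ is covered from $y$ at cost $\ell$. Let $C_1,\dots,C_n$ be normal subgroups of $G$ that do not contain $R$, each given a nonnegative weight. Then there is a $v\in R$ of cost $O(\ell+n)$ from $y$ such that the $C_i$ with $v\notin C_i$ carry at least $1/60$ of the total weight.
\end{lemma}

\begin{proof}
Put $Q=Y/R$ and $\bar y=yR$. For $s\in Q$, fix a representative $\sigma(s)$ of cost at most $\ell$. Let $\sigma_i\colon Q\to G/C_i$ be the induced map.

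Call $i$ of the \emph{first kind} if $\sigma_i(s)\sigma_i(s')\neq\sigma_i(ss')$ for more than $1/20$ of all pairs. For every other $i$, there is a homomorphism $\varphi_i$ that agrees with $\sigma_i$ on at least $9/10$ of $Q$. Call such an $i$ of the \emph{second kind} if $\varphi_i(\bar y)\neq yC_i$, and of the \emph{third kind} otherwise.

For $i$ of the third kind, the subgroup
\[
H_i=\{h\in G:\varphi_i(s^h)=\varphi_i(s)^h\text{ for all }s\in Q\}
\]
is proper. Otherwise the homomorphisms $x\mapsto xC_i$ and $x\mapsto\varphi_i(xR)$ would agree on all conjugates of $y$, hence on $Y$, and we would have $R\leq C_i$. Choose $g_i\in\Sigma\setminus H_i$. Let $h=\prod_ig_i^{\epsilon_i}$, where the product runs over the indices of the third kind and the $\epsilon_i\in\{0,1\}$ are independent and uniform. Then $h\notin H_i$ with probability at least $1/2$: condition on all exponents except that of the last generator outside $H_i$.

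Choose $s,s'\in Q$ uniformly and independently, and consider
\[
v_1=\sigma(s)\sigma(s')\sigma(ss')^{-1},\qquad
v_2=y\,\sigma(s)\sigma(\bar ys)^{-1},\qquad
v_3=\sigma(s)^h\sigma(s^h)^{-1}.
\]
These elements lie in $R$ and have cost $O(\ell+n)$. For $i$ of the first kind, $v_1\notin C_i$ with probability at least $1/20$. For the second kind, $v_2\notin C_i$ with probability at least $4/5$. For the third kind, $v_3\notin C_i$ with probability at least $\frac12(\frac12-\frac15)$, since two distinct homomorphisms differ on at least half of $Q$. A random one of $v_1,v_2,v_3$ thus avoids each $C_i$ with probability at least $1/60$, and the lemma follows by averaging.
\end{proof}

\section{Solvable Groups}\label{sec:solvable}

In this section $G$ is arbitrary and all constants are absolute.

\begin{theorem}\label{thm:solvable}
If $Y=\ncl y$ is solvable, then $Y$ is covered from $y$ at cost $O(\sz Y)$.
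\end{theorem}

For bounded derived length, a direct recursion suffices.

\begin{lemma}\label{lem:bounded-dl}
Fix $k$. If $Y=\ncl y$ has derived length at most $k$, then $Y$ is covered from $y$ at cost $O(\sz Y)$.
\end{lemma}

\begin{proof}
Let $y=y_0,\dots,y_n$ be a tour for the conjugation action of $G$. Modulo $Y'$, every element of $Y$ has the form $y_0^{e_0}\cdots y_n^{e_n}$, where $e_i\geq0$ is smaller than the index of $\gen{y_0,\dots,y_{i-1}}Y'$ in $\gen{y_0,\dots,y_i}Y'$. These indices multiply to $|Y/Y'|$. By repeated squaring, $Y/Y'$ is covered at cost $O(\sz Y)$.

Let $M_i$ be the normal closure of $[y,y_0],\dots,[y,y_i]$. Then $M_0=1$. Moreover $M_n=Y'$, because $y$ and hence all its conjugates are central in $Y/M_n$. In $G/M_{i-1}$, the group $M_i/M_{i-1}$ is the normal closure of $[y,y_i]$ and has derived length less than $k$. Induction on $k$ and Lemma~\ref{lem:series} complete the proof.
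\end{proof}

The width in this argument grows with $k$. We shall use it only for $k=3$, after descending to a suitable element. The first step is to bound the distance to the nearest conjugate that does not commute with a given element. The idea of testing many commutators on one vector is related to Ab\'ert's work on commutation patterns of matrices \cite{Abe}.

\begin{lemma}\label{lem:distance}
Let $G$ act on an Abelian group $B$, and let $y\in G$. If $h$ is a shortest word such that $[y,y^h]$ acts nontrivially on $B$, then $|h|\leq4\sz B$.
\end{lemma}

\begin{proof}
Write $B$ additively, and regard elements of $G$ as endomorphisms acting on the right. Let $h=g_1\cdots g_m$, and put
\[
e_i=y^{g_1\cdots g_i},\qquad f_i=y^{(g_{i+1}\cdots g_m)^{-1}}\qquad(1\leq i\leq m).
\]
The endomorphisms $e_i$ and $f_l$ commute if and only if $y$ commutes with its conjugate by $g_1\cdots g_ig_{l+1}\cdots g_m$. So they commute if $i<l$, and they do not if $i=l$.

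The kernel of $e_if_i-f_ie_i$ contains at most half of $B$. Hence, some $b\in B$ satisfies $be_if_i\neq bf_ie_i$ for at least $m/2$ indices $i$. On the other hand, a chain of subgroups of $B$ has length at most $\sz B$. All but at most $2\sz B$ indices therefore satisfy both
\[
be_i\in\gen{be_k:k<i}\qquad\text{and}\qquad bf_i\in\gen{bf_l:l>i}.
\]
Fix such an $i$. By the first condition, there are integers $n_k$ such that $\theta=e_i-\sum_{k<i}n_ke_k$ annihilates $b$. For $l>i$, the endomorphism $\theta$ commutes with $f_l$, so it annihilates $bf_l$. By the second condition it annihilates $bf_i$. As $f_i$ commutes with $e_k$ for $k<i$, we get
\[
b(e_if_i-f_ie_i)=b(\theta f_i-f_i\theta)=0.
\]
Thus $m/2\leq2\sz B$.
\end{proof}

A bound of the same order holds for the sum over an entire descent.

\begin{lemma}\label{lem:descent}
Let $G$ act faithfully on an Abelian group $B$, and let $\ncl{y_0}$ be solvable. For $0\leq j<d$, let $y_{j+1}=[y_j,y_j^{h_j}]$, where $h_j$ is a shortest word making this commutator nontrivial. Then $\sum_{j<d}|h_j|=O(\sz B)$.
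\end{lemma}

\begin{proof}
Put $Y_j=\ncl{y_j}$, so that $Y_{j+1}\leq Y_j'$. Let $U$ consist of the elements of $Y_0$ that act trivially on every composition factor of the $G$-module $B$. Denote images in $G/U$ by bars. By Clifford's theorem, $Y_0$ acts completely reducibly on each of these factors, so (F1) gives $\sz{\bar Y_0}\leq\frac94\sz B$.

First suppose that $y_{j+1}\notin U$. Then $\bar Y_j$ is solvable and nonabelian, so $\bar Y_j/\bar Y_j''$ is nonabelian and $y_j$ is not central in it. This quotient is generated by the conjugates of $y_j$ under words of length at most $\sz{\bar Y_j/\bar Y_j''}$, by the tree in the proof of Lemma~\ref{lem:tour}. Hence $|h_j|\leq\sz{\bar Y_j/\bar Y_j''}$. Since $Y_{j+2}\leq Y_j''$, these lengths add up to at most $2\sz{\bar Y_0}=O(\sz B)$.

Now suppose that $y_{j+1}\in U$, and put $X=Y_{j+1}\leq U$. The submodules $B_0=B$ and $B_{i+1}=[B_i,X]$ decrease strictly until they reach $B_n=0$. The group $X^{(d-j-1)}$ contains $y_d\neq1$, so \eqref{eq:stable} gives $n>2^{d-j-1}$. There are thus at least $2^{d-j-2}$ sections $B_{2i}/B_{2i+2}$ with $2i+2\leq n$. On each of them $X$ acts nontrivially, and therefore so does $y_{j+1}$. Lemma~\ref{lem:distance}, applied to the smallest of these sections, gives
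\[
|h_j|\leq4\cdot2^{j+2-d}\,\sz B.
\]
These bounds add up to at most $16\sz B$.
\end{proof}

It remains to arrange a descent that ends in a normal subgroup of bounded derived length having $B$ as a section.

\begin{proposition}\label{pro:cheap}
Let $\ncl y$ be nontrivial and solvable. There is a $z\neq1$ such that $Z=\ncl z$ has derived length at most three and $z$ has cost $O(\sz Z)$ from $y$.
\end{proposition}

\begin{proof}
If $\ncl y$ has derived length at most three, take $z=y$. Otherwise we construct elements $y_0=y,y_1,\dots$ with normal closures $Y_j$.

Suppose that $Y_j$ has derived length greater than three. List the commutators $[y_j,y_j^h]$ as $z_1,z_2,\dots$ in order of nondecreasing $|h|$, and put $Z_i=\ncl{z_i}$. The $Z_i$ generate $Y_j'$, which is not nilpotent of class at most two. Let $l$ be least such that $Z_1\cdots Z_l$ is not nilpotent of class at most two. Put
\[
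y_{j+1}=z_l=[y_j,y_j^{h_j}],\qquad A=A_j=Z_1\cdots Z_{l-1}.
\]
Then $A$ has class at most two, and it contains $[y_j,y_j^h]$ whenever $|h|<|h_j|$. For $i<l$, the $G$-sections
\begin{equation}\label{eq:sections}
Z_i/[Z_i,A]\qquad\text{and}\qquad[Z_i,A]
\end{equation}
are Abelian and are centralized by $A$.

\emph{Case 1: $z_l$ acts nontrivially on one of the sections \eqref{eq:sections}.} Let $B$ be that section, and stop with $z=z_i$ and $d=j+1$.

\emph{Case 2: $z_l$ centralizes all the sections \eqref{eq:sections}.} Then $[A,Z_l]\leq\prod_{i<l}[Z_i,A]=A'$, and $A'$ is central in $AZ_l$. By \eqref{eq:three},
\begin{equation}\label{eq:central}
A_j\text{ centralizes }Z_l'=Y_{j+1}'.
\end{equation}
If $Z_l$ had class at most two, then $(AZ_l)'=A'Z_l'$ would be central in $AZ_l$, contrary to the choice of $l$. So $Y_{j+1}$ is not nilpotent of class at most two.

If the derived length of $Y_{j+1}$ exceeds three, continue the construction. Otherwise stop with $z=y_{j+1}$ and $d=j+1$. In that event $Z=Y_{j+1}$ acts nontrivially on one of the Abelian sections $Z'/Z''$ and $Z''$, which we take for $B$. Indeed, if it centralized both, then its lower central series would satisfy
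\[
\gamma_3(Z)\leq Z''\leq\gamma_4(Z)=[\gamma_3(Z),Z]\leq[Z'',Z]=1.
\]

The construction stops, since the derived length of $Y_j$ decreases. In both cases $Z=\ncl z$ has derived length at most three, and $B$ is an Abelian $G$-section of $Z$ on which $y_d$ acts nontrivially.

Let $j<d$. Since $y_d\in Y_{j+1}$, the element $y_{j+1}$ acts nontrivially on $B$. On the other hand, $A_j$ centralizes $B$. If step $j$ was in Case~1, this holds by construction. If it was in Case~2, then $B$ is a section of $Y_{j+1}'$, and \eqref{eq:central} applies. Thus $h_j$ is a shortest word for which $[y_j,y_j^{h_j}]$ is nontrivial in $G/C_G(B)$. Lemma~\ref{lem:descent} gives
\[
\sum_{j<d}|h_j|=O(\sz B)=O(\sz Z).
\]
Each $h_j$ is nonempty, and replacing $y_j$ by $y_{j+1}$ in a register takes $O(|h_j|)$ instructions. In Case~1, the last step uses a word no longer than $h_{d-1}$ instead. So $z$ has the required cost.
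\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Apply Proposition~\ref{pro:cheap} and Lemma~\ref{lem:bounded-dl} in each quotient of $G$, and use Observation~\ref{obs:peel}.
\end{proof}

\section{Semisimple Groups}\label{sec:semisimple}

In this section and the next, $G\in\Gamma_r$. All constants, including width bounds, may depend on $r$.

\begin{theorem}\label{thm:semisimple}
If $S=\ncl y$ is semisimple, then $S$ is covered from $y$ at cost $O(\sz S)$.
\end{theorem}

\subsection{Powers of One Simple Group}

Fix a nonabelian simple group $T\in\Gamma_r$ and a generating pair $(\alpha,\beta)$ of $T$. Every function on $T$ is given by a word with constants \cite{MR}. We need a short program for one such function, the test for equality with $1$. As in Barrington's theorem \cite{Bar}, commutators serve as conjunctions.

\begin{lemma}\label{lem:test}
For every $s\in T$ there is a group word $\delta_s(a,b,x)$, computable by $O(\sz T)$ multiplications and inversions on boundedly many registers, such that for all $x\in T$,
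\[
\delta_s(\alpha,\beta,x)=\begin{cases}s&\text{if }x=1,\\1&\text{if }x\neq1,\end{cases}
\qquad\text{and}\qquad\delta_s(1,1,x)=1.
\]
\end{lemma}

\begin{proof}
We first find an integer $1\leq e\leq|T|$ and boundedly many elements $u_1,\dots,u_k$, with $k\geq2$, such that the powers $(xu_i)^e$ are all nontrivial if and only if $x=1$. If $|T|$ is bounded, take $e=1$ and let the $u_i$ be the nontrivial elements of $T$.

Otherwise use (F8). Let $e$ be the $p'$-part of $|T|$. The set $U=\{u:u^e\neq1\}$ has density $\nu$ with $0<\nu\leq|T|^{-\eta}$. Write its indicator function as $\sum_\chi a_\chi\chi$. The trivial character has coefficient $\nu$, and $\sum_\chi|a_\chi|^2=\nu$. For $x\neq1$, the orthogonality relations give
\[
\Pr_{u\in U}[xu\in U]=\frac1\nu\sum_\chi|a_\chi|^2\frac{\chi(x)}{\chi(1)}\leq\nu+|T|^{-\eta}\leq2|T|^{-\eta}.
\]
By a union bound over $x$, boundedly many random elements of $U$ have the required property with positive probability.

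Put $z_1(x)=(xu_1)^e$ and $z_i(x)=[z_{i-1}(x),((xu_i)^e)^{c_i}]$. A nontrivial element of $T$ does not centralize a whole nontrivial conjugacy class. We can therefore choose the $c_i\in T$ so that $z_k(1)\neq1$. For $x\neq1$ we have $z_k(x)=1$. By (F9), a product of boundedly many conjugates of $z_k(x)$ takes the value $s$ at $x=1$.

Finally, replace each constant by a word in $a,b$ from Lemma~\ref{lem:nielsen}, and compute powers by repeated squaring. If $a=b=1$, then all constants become trivial and $z_2(x)=1$.
\end{proof}

Let $D$ be a normal subgroup of $G$ whose components, indexed by a set $X$, are all isomorphic to $T$. The group $G$ acts on $X$. A \emph{frame} is a pair $(a,b)\in D^2$ such that each coordinate pair $(a_j,b_j)$ is either $(1,1)$ or the image of $(\alpha,\beta)$ under an isomorphism onto the component $j$. The \emph{support} of an element or a frame is the set of its nontrivial coordinates.

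\begin{lemma}\label{lem:frame}
If the support of a frame $(a,b)$ meets every $G$-orbit on $X$, then $D$ is covered from $(a,b)$ at cost $O(\sz D)$.
\end{lemma}

\begin{proof}
\emph{Extending the frame.} If the support $F$ is not $X$, then $Fg\not\subseteq F$ for some $g\in\Sigma$. The pair
\[
\bigl(a\,\delta_\alpha(a^g,b^g,a),\ b\,\delta_\beta(a^g,b^g,a)\bigr)
\]
is a frame with support $F\cup Fg$. After at most $|X|$ such steps, each of cost $O(\sz T)$, the support is $X$. Identify $D$ with $T^X$ so that $a$ and $b$ are the constant tuples $\alpha$ and $\beta$.

\emph{Computing with subsets.} Represent a set $F\subseteq X$ by any element with support $F$. By Lemmas~\ref{lem:nielsen} and~\ref{lem:test}, for any $s,s'\in T$ we can compute from it the element equal to $s$ on $F$ and to $s'$ elsewhere. In particular, we can form complements. We can form intersections by taking commutators, since $[\alpha,\beta]\neq1$, and translates by $\Sigma^{\pm1}$ by conjugating. We can also represent the \emph{basic sets}
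\[
\{j:(a^g)_j=t\}\quad\text{and}\quad\{j:(b^g)_j=t\}\qquad(g\in\Sigma,\ t\in T).
\]
Each of these operations costs $O(\sz T)$.

The $G$-translates of basic sets separate the points of $X$. To see this, write $j\sim j'$ if no translate separates $j$ and $j'$. This relation is $G$-invariant. A generator $g$ acts by $(x^g)_{jg}=\varphi_{g,j}(x_j)$, where $\varphi_{g,j}\in\Aut(T)$ is determined by $(a^g)_{jg}$ and $(b^g)_{jg}$. So $j\sim j'$ implies $\varphi_{g,j}=\varphi_{g,j'}$. The tuples that are constant on $\sim$-classes therefore form a subgroup normalized by $G$, and in particular by $D$. Such a subgroup is a product of components, so all classes are singletons.

It follows that, over any field, the indicator functions of these translates generate the algebra of all functions on $X$ as a unital algebra.

\emph{A spanning sequence.} By (F9), $T$ is a product of boundedly many elementary Abelian $p$-subgroups, for some prime $p$. It suffices to compute the elements of $E^X$ for each of these subgroups $E$. We construct a sequence $v_0,\dots,v_n$ spanning $\F_p^X$, with $n=O(|X|)$, in which each vector takes at most two values and is represented by a subset of $X$.

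If $p$ is odd, apply Lemma~\ref{lem:tour} to the constant vector $1$. As operators, use the permutations induced by $\Sigma$ and the maps that change the sign on a basic set. By the previous paragraph, the tour spans $\F_p^X$. Its vectors have entries $\pm1$, and each step is a translation or a symmetric difference.

If $p=2$, we make multiplication reversible in the manner of \cite{BC}. Apply Lemma~\ref{lem:tour} to $(1,0)\in\F_2^X\times\F_2^X$. As operators, use the permutations induced by $\Sigma$, the swap of the two vectors, and the involutions $(f,f')\mapsto(f,f'+1_Ff)$ for basic sets $F$. The first coordinates of an invariant subspace are closed under the permutations and under multiplication by each $1_F$. So the first coordinates along the tour span $\F_2^X$. Each step consists of boundedly many operations on subsets.

Every element of $E^X$ is now a product of tuples $\bigl(t_i^{v_i(j)}\bigr)_{j\in X}$, where $0\leq i\leq n$ and $t_i\in E$. Each factor and each step of the tour costs $O(\sz T)$. The total is $O(|X|\,\sz T)=O(\sz D)$.
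\end{proof}

Frames can be found inside subgroups that project onto a component.

\begin{lemma}\label{lem:extract}
Every subgroup $K\leq D$ contains a frame whose support is the set of components onto which $K$ projects.
\end{lemma}

\begin{proof}
Write $\pi_j$ for the projections. If $\pi_j$ is surjective on $K$, let $K_j$ be minimal among the normal subgroups of $K$ on which $\pi_j$ is surjective. For $i\in X$, the image of $K_j\cap\ker\pi_i$ under $\pi_j$ is normal, hence full or trivial. If it is full, then $K_j\leq\ker\pi_i$ by minimality. If it is trivial, then $K_j\cap\ker\pi_i=K_j\cap\ker\pi_j$, by comparing indices.

Intersecting over all $i$ shows that $K_j\cong T$, and that each projection of $K_j$ is trivial or bijective. Distinct groups $K_j$ commute, so they have disjoint supports. Choose an isomorphic image of $(\alpha,\beta)$ in each of them and multiply.
\end{proof}

\begin{lemma}\label{lem:component}
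If $D=\ncl y$ is a single block, then boundedly many elements of cost $O(\sz D)$ from $y$ generate a subgroup that projects onto a component.
\end{lemma}

\begin{proof}
Put $m=|X|$. Identify $T$ with a component in the support of $y$, and let $\pi\colon D\to T$ be the projection. The normalizer $N$ of $T$ has index $m$ in $G$. By Schreier's lemma it is generated by a set $\Lambda$ of words of length less than $2m$. The map $\pi$ is $N$-equivariant, and the only $N$-invariant subgroups of $T$ are $1$ and $T$.

Following a tour of $\pi(y)$, we run through conjugates of $y$ whose projections generate $T$, at total cost $O(m\sz T)$. Fix a faithful absolutely irreducible representation of $T$ of bounded dimension $n$, using (F9). Keep a conjugate whenever its projection lies outside the matrix algebra generated by those kept so far. We keep at most $n^2$ elements, and their projections generate an irreducible subgroup $K_0$.

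As long as $K_i\neq T$, choose $s_i\in\Lambda$ not normalizing $K_i$, and put $K_{i+1}=\gen{K_i,K_i^{s_i}}$. This chain reaches $T$ in at most $\sz T$ steps. All $K_i$ are irreducible. By (F4) and (F7), there is a bounded $k\geq n^2$ such that $k$ random elements generate any given $K_i$ with probability at least $9/10$.

The tuples in $K_i^{4k}$ in which some $2k$ entries generate $K_i$ lie in a single Nielsen orbit $\Omega_i$. Indeed, permute two such tuples so that the first half of one and the second half of the other generate. Then change the halves one after the other.

Call a tuple \emph{available} at a given cost if it is the projection of a tuple of that cost. The kept elements, padded with identities, make one tuple in $\Omega_0$ available. By Lemma~\ref{lem:nielsen}, three quarters of $\Omega_0$ are available after $O(\sz{K_0})$ further instructions.

Suppose that three quarters of $\Omega_i$ are available. At least $0.81\,|K_i|^{4k}$ tuples have the property that their first two quarters each generate $K_i$. These tuples lie in $\Omega_i$, so at least $\frac12|K_i|^{4k}$ of them are available. Conjugating the second quarter by $s_i$ maps them injectively into $\Omega_{i+1}$, at cost $O(m)$. By Lemma~\ref{lem:nielsen}, another $O(\log|K_{i+1}:K_i|)$ instructions make three quarters of $\Omega_{i+1}$ available.

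The costs add up to $O(m\sz T)=O(\sz D)$, and every tuple in the last orbit generates $T$.
\end{proof}

We shall use the following way of treating several factors together.

\begin{observation}\label{obs:marginals}
Let $S=\ncl y$ be the direct product of nontrivial normal subgroups $S_1,\dots,S_n$ of $G$. Suppose that, for each $i$, the section $S/\prod_{j\neq i}S_j$ is covered from $y$ at cost $O(\sz{S_i})$. Then there is a random element of cost $O(\sz S)$ from $y$ whose projection to each $S_i$ is uniformly distributed.
\end{observation}

Indeed, choose independently, for each $i$, an element of cost $O(\sz{S_i})$ with uniform projection to $S_i$, and multiply these elements. The projections of the product need not be independent.

\begin{proposition}\label{pro:one-type}
If $D=\ncl y$ is a direct power of $T$, then $D$ is covered from $y$ at cost $O(\sz D)$.
\end{proposition}

\begin{proof}
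If $D$ is a single block, then Lemmas~\ref{lem:component}, \ref{lem:extract}, and~\ref{lem:nielsen} give a frame with nonempty support at cost $O(\sz D)$. Lemma~\ref{lem:frame} then applies.

In general, apply Observation~\ref{obs:marginals} to the blocks of $D$. By (F7), boundedly many independent samples generate a subgroup $K$ that projects onto any given component with probability at least $1/2$. Let $Z$ be the product of the blocks containing a component onto which $K$ projects. For some outcome, $\sz Z\geq\frac12\sz D$. By Lemmas~\ref{lem:extract}, \ref{lem:nielsen}, and~\ref{lem:frame}, the group $Z$ is covered at cost $O(\sz D)=O(\sz Z)$. Now use Observation~\ref{obs:peel}.
\end{proof}

\subsection{Several Isomorphism Types}

Write a semisimple group as $S=\prod_TS_T$, where $S_T\cong T^{m_T}$ and $T$ ranges over the isomorphism types of its components.

\begin{lemma}\label{lem:types}
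Let $S=\ncl y$ be semisimple.
\begin{enumerate}
\item[(1)] If $m_T\leq|T|^3$ for all $T$, then $S$ is covered from $y$ at cost $O(\sz S)$.
\item[(2)] In any case, $S$ is covered from $y$ at cost $O\bigl(\sz S+\sum_T|T|^3\sz T\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:one-type}, each $S_T$ is covered modulo the other types at cost $O(\sz{S_T})$.

(1) The group $S_T$ is generated by five elements. Indeed, take as their coordinates $m_T$ distinct tuples $(\alpha,\beta,t_1,t_2,t_3)$. Each tuple generates $T$, and no two are equivalent under $\Aut(T)$. By (F6), proper subgroups of $S_T$ have index at least $|T|^\eta$. So by (F7), there is a bounded $k$ such that $k$ uniform elements fail to generate $S_T$ with probability at most $|T|^{-2}$.

Take $k$ independent samples from Observation~\ref{obs:marginals}. Since $\sum_T|T|^{-2}<1$ by (F5), some outcome generates a subgroup that projects onto every $S_T$. This subgroup has all the composition factors of $S$, with multiplicities, so it equals $S$. Apply Lemma~\ref{lem:nielsen}.

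(2) List the types by nondecreasing order, and fix a type $T$. Let $\Pi$ be the direct product with one factor $T_0$ for every earlier type $T_0$ and every pair in $T_0^2$. Consider the two elements of $\Pi\times T$ whose coordinates are these pairs and, in the last factor, $(\alpha,\beta)$. The subgroup they generate projects onto $T$, which is not a section of $\Pi$. It therefore contains $1\times T$.

By (F5), $\sz{\Pi\times T}=O(|T|^3\sz T)$. So Lemma~\ref{lem:nielsen} gives a group word $\rho$, of cost $O(|T|^3\sz T)$, that vanishes identically on all earlier types and satisfies $\rho(\alpha,\beta)\neq1$.

Compute $a,b\in S$ whose projections to $S_T$ form a frame of full support. Modulo the later types, $\rho(a,b)$ has normal closure $S_T$. Proposition~\ref{pro:one-type} and Lemma~\ref{lem:series} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semisimple}]
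Let $S\neq1$. Write $S=A\times B$, where $A$ contains the types with $m_T\leq|T|^3$ and $B$ contains the others. The sum of $|T|^3\sz T$ over the types in $B$ is at most $\sz S$. Let $R$ be the larger of $A$ and $B$. By Lemma~\ref{lem:types}, $S/R$ is covered at cost $O(\sz S)$.

Apply Lemma~\ref{lem:relator} to the centralizers of the blocks $P$ of $R$, with weights $\sz P$. We obtain $v\in R$ of cost $O(\sz S)$ such that $Z=\ncl v$ satisfies $\sz Z\geq\sz S/120$. Since $Z$ lies in $A$ or in $B$, Lemma~\ref{lem:types} covers it from $v$ at cost $O(\sz S)=O(\sz Z)$. Now use Observation~\ref{obs:peel}.
\end{proof}

\section{General Groups}\label{sec:general}

We first allow a solvable layer above a semisimple one, and then add another semisimple layer on top.

\begin{proposition}\label{pro:two-layers}
If $Y=\ncl y$ and $S=Y^{(\infty)}$ is semisimple, then $Y$ is covered from $y$ at cost $O(\sz Y)$.
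\end{proposition}

\begin{proof}
Theorem~\ref{thm:solvable} covers $Y/S$, so assume that $S\neq1$. Let $d$ be the derived length of $Y/S$. We claim that some normal subgroup $Z\leq S$ of $G$ with $\sz Z\geq\sz S/60$ is covered at cost $O(\sz S+d)$.

Denote images in $\bar G=G/C_G(S)$ by bars. The group $S$ embeds in $\bar G$, and (F6), applied to the blocks of $S$, gives $\sz{\bar G}=O(\sz S)$. By Theorem~\ref{thm:solvable}, $\bar Y/\bar S$ is covered at cost $O(\sz S)$. Lemma~\ref{lem:relator}, applied to the centralizers of the blocks, gives an element of $\bar S$ of cost $O(\sz S)$ whose normal closure $\bar Z$ satisfies $\sz{\bar Z}\geq\sz S/60$. Let $Z\leq S$ be the corresponding product of blocks. By Theorem~\ref{thm:semisimple}, $\bar Z$ is covered in $\bar G$ at cost $O(\sz S)$.

When these programs are run in $G$, their outputs lie in $Y$ but perhaps not in $S$. We correct this by an iteration. Choose $\bar a\in\bar Z$ of full support, and $\bar b\in\bar Z$ such that $[\bar a,\bar a^{\bar b}]$ also has full support. By (F9), there are boundedly many $\bar c_1,\dots,\bar c_n\in\bar Z$ with $\bar a=\prod_i[\bar a,\bar a^{\bar b}]^{\bar c_i}$. Compute and store preimages $a,b,c_1,\dots,c_n\in Y$. The map
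\[
F(x)=\prod_{i=1}^n[x,x^b]^{c_i}
\]
takes boundedly many instructions, maps $Y^{(j)}$ into $Y^{(j+1)}$, and induces a map on $\bar G$ that fixes $\bar a$. Hence $F^d(a)$ lies in $S$ and has normal closure $Z$. Theorem~\ref{thm:semisimple}, now applied in $G$, proves the claim.

Factor out $Z$ and repeat. The quantity $\sz S$ decreases geometrically, so there are $O(\log\sz Y)$ rounds. By Lemma~\ref{lem:series} and (F2), the total cost is $O(\sz Y+d\log\sz Y)=O(\sz Y)$.
\end{proof}

For a perfect group $N$, let $R(N)$ be the intersection of its maximal normal subgroups, with $R(1)=1$. This subgroup is characteristic, and $N/R(N)$ is semisimple. A normal subgroup $X$ of $N$ with $X\,R(N)=N$ equals $N$.

\begin{proposition}\label{pro:three-layers}
Let $N=\ncl y$ be perfect, and put $R=R(N)$. If $R^{(\infty)}$ is semisimple, then $N$ is covered from $y$ at cost $O(\sz N)$.
\end{proposition}

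\begin{proof}
Say that a normal subgroup $X\leq N$ of $G$ \emph{reaches} a block $P$ of $N/R$ if $P\leq XR/R$. If $X_1$ and $X_2$ reach $P$, then so does $[X_1,X_2]\leq X_1\cap X_2$. There is therefore a least normal subgroup $J_P$ reaching $P$, and it is perfect. The product of all $J_P$ is $N$.

We enlarge a normal subgroup $M\leq R$ of $G$ in rounds, starting with $M=1$. Call $P$ \emph{active} if $[R,J_P]\not\leq M$, and let $W$ be the sum of $\sz P$ over the active blocks. We keep an element $u\in N$ whose normal closure reaches exactly the active blocks. By Theorem~\ref{thm:semisimple}, the initial $u$ has cost $O(\sz{N/R})$.

Suppose that $W>0$, and put $X=\ncl u$. The section $X/(X\cap R)$ is semisimple of order $2^W$, so it is covered from $u$ at cost $O(W)$. For an active block $P$, consider the normal subgroup
\[
C_P=\{g\in G:[g,J_P]\subseteq M\}.
\]
It does not contain $X\cap R$. Otherwise, since $[R,J_P]\leq X\cap R$, we would have $[R,J_P,J_P]\leq M$. As $J_P$ is perfect, \eqref{eq:three} would give $[R,J_P]\leq M$.

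Lemma~\ref{lem:relator} now gives $v\in X\cap R$, of cost $O(W)$ from $u$, such that the active blocks with $v\notin C_P$ satisfy $\sum\sz P\geq W/60$. Put $M^*=\ncl vM$. We claim that
\begin{equation}\label{eq:gain}
W=O(\sz{M^*/M}).
\end{equation}

Fix a $G$-chief series from $M$ to $M^*$. If $v\notin C_P$, then $J_P$ acts nontrivially on $M^*/M$. Since $J_P$ is perfect, \eqref{eq:stable} shows that it acts nontrivially on some factor $V$ of this series. Then $C_N(V)$ does not reach $P$. For a fixed $V$, the product of the blocks not reached by $C_N(V)$ is a quotient of $N/C_N(V)$. By (F6), these blocks satisfy $\sum\sz P=O(\sz V)$. Summing over $V$ proves \eqref{eq:gain}.

The last term of the derived series of $M^*/M$ is normal in $R^{(\infty)}M/M$, so it is semisimple. By Proposition~\ref{pro:two-layers}, $M^*/M$ is covered from $v$ at cost $O(\sz{M^*/M})$. Every block that is active for $M^*$ is active for $M$, so the next element $u$ has cost $O(W)$ from the current one. By \eqref{eq:gain}, the entire round costs $O(\sz{M^*/M})$. Replace $M$ by $M^*$.

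When no block is active, we have $[R,N]\leq M$. Then $N/M$ is a perfect central extension of $N/R$. By (F5), each of its elements is a product of two commutators, and their arguments matter only modulo $R$. So $N/M$ is covered from $y$ at cost $O(\sz{N/R})$. Lemma~\ref{lem:series} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The solvable case is Theorem~\ref{thm:solvable}. In the other case, $G\in\Gamma_r$ for a fixed $r$. Put
\[
N_1=Y^{(\infty)},\qquad R_i=R(N_i),\qquad N_{i+1}=R_i^{(\infty)}.
\]
The $N_i$ decrease strictly until they reach $1$. Any element of $N_i$ whose image in $N_i/R_i$ has full support has normal closure $N_i$.

Proposition~\ref{pro:two-layers} covers $Y/R_1$ at cost $O(\sz{Y/R_1})$. In particular, it provides an element $u_1$ with $\ncl{u_1}=N_1$. Given $u_i$ with $\ncl{u_i}=N_i$, Proposition~\ref{pro:three-layers} covers $N_i/R_{i+1}$ from $u_i$ at cost $O(\sz{N_i/R_{i+1}})$. This covers $N_i/N_{i+1}$ and provides $u_{i+1}$, which replaces $u_i$ in its register.

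Since $R_{i+1}\geq N_{i+2}$, we have $\sum_i\sz{N_i/R_{i+1}}\leq2\sz Y$. Every element of $Y$ is a product of one representative from each of the sections $Y/N_1,N_1/N_2,\dots$, and we multiply these into an accumulator as we go.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $g_1,\dots,g_n\in\Sigma$ such that the normal closures $M_i$ of $\{g_1,\dots,g_i\}$ increase strictly from $M_0=1$ to $M_n=G$. By Theorem~\ref{thm:local}, $M_i/M_{i-1}$ is covered from $g_i$ at cost $O(\sz{M_i/M_{i-1}})$. Load the $g_i$ in succession and proceed as in Lemma~\ref{lem:series}. Each conjugation by an element of $\Sigma^{\pm1}$ takes boundedly many instructions of a group straight-line program.
\end{proof}

\section{Semigroups}\label{sec:semigroups}

As in \cite[Section~8.1]{STW}, inversions can be simulated by keeping the inverse of each register in a second register. This requires $g^{-1}$ whenever a generator $g$ is loaded. If $\Sigma=\Sigma^{-1}$, then Theorem~\ref{thm:main} therefore holds for ordinary programs as well. For general $\Sigma$, the construction in \cite{STW} inverts all generators with a single exponentiation and stores the results. We use a nested version of that trick, which needs only boundedly many registers.

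\begin{lemma}\label{lem:inverses}
Fix $k\geq1$, and suppose that all elements of $G$ have order at most $e$, where $e\geq2$. A group straight-line program of width $w$ and length $\ell$ can be simulated by an ordinary one of width $2w+O(k)$ and length $O(\ell(\log e)^{1/k}+\log e)$.
\end{lemma}

\begin{proof}
We have to supply the inverses of a known sequence of at most $\ell$ generators, in order. Put $b=\lceil(\log e)^{1/k}\rceil$. Cut the sequence into segments of length $b^k$, the last possibly shorter. Subdivide each segment through $k$ levels, into at most $b$ parts each time, until single generators remain. For each level, one register holds the inverse of the product of the current segment.

At the top level, this inverse is a positive power and costs $O(b^k+\log e)=O(b^k)$. At a lower level, write the product of the parent segment as $pqs$, where $q$ is the product of the current segment. Then $q^{-1}=s(pqs)^{-1}p$, so the cost is proportional to the length of the parent. Each parent is used at most $b$ times. The total is $O(kb\ell+b^k)$.
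\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semigroups}]
Let $\pv H$ be the pseudovariety of groups in $\pv V$. We may assume that $e(N)\leq N$ for $N\geq2$. Write $C^w_{\pv V}(N)$ for the worst-case length of a shortest ordinary program of width $w$ in members of $\pv V$ of size at most $N$. Theorem~\ref{thm:main} and Lemma~\ref{lem:inverses}, with $k\geq1/\varepsilon$, give $C^w_{\pv H}(N)=O(\log N\cdot(\log e(N))^\varepsilon)$ for some constant $w$. The main theorem of \cite[Section~10]{STW} states that, if $\pv V$ affords efficient compression, then
\[
C^{w+3}_{\pv V}(N)=O\bigl(C^w_{\pv H}(N)+\log N\bigr).\qedhere
\]
\end{proof}

\section{Conclusion}

In every proper pseudovariety of groups, restricting group straight-line programs to boundedly many registers changes their worst-case length by at most a constant factor, and that length is $O(\log|G|)$. Two questions remain before the problem of \cite{STW} is settled in full.

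\begin{question}
Does Theorem~\ref{thm:main} hold for the pseudovariety of all finite groups?
\end{question}

We do not know the answer for alternating groups or for classical groups of unbounded rank. Lemma~\ref{lem:component} does not extend to them, because it relies on a representation of bounded dimension.

\begin{question}
Can inversions be removed from Theorem~\ref{thm:main} at the price of a constant factor when the exponent is unbounded?
\end{question}

The main difficulty lies in the tours of Lemma~\ref{lem:tour}, which use the inverses of many different generators in quick succession.

\end{document}
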